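\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\tc{\mathrm{TC}^0}
\newcommand\nc{\mathrm{NC}^1}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\vnc{\mathsf{VNC^1}}
\newcommand\ue{U_{E^*}}
\newcommand\sM{\mathfrak M}
\newcommand\ML{\mathbf L}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\MR{\mathbf R}
\newcommand\MC{\mathbf C}
\newcommand\ep{\varepsilon}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\ob[1]{\overline{#1}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\walk{walk}
\DeclareMathOperator\re{Re}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
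\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Expanders and sorting networks in $\vtc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence of constant-degree expander graphs is known to be provable in the bounded arithmetic $\vnc$. We prove it
in $\vtc$, using Fourier analysis in completions of models of the theory. From the same graphs we build a
$\ue$-uniform sorting network of logarithmic depth that sorts provably in $\vnc$; in particular, majority is in monotone
alternating logarithmic time. This answers two questions of Buss, Kabanets, Kolokolova, and Kouck\'y, the second of
which goes back to Je\v r\'abek.
\end{abstract}

\section{Introduction}

The complexity class $\tc$ comprises the problems solvable by uniform threshold circuits of constant depth and
polynomial size. It is contained in $\nc$, the class given by uniform circuits of fan-in two and logarithmic depth,
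which coincides with alternating logarithmic time. Both classes have theories of bounded arithmetic attached to them,
$\vtc\sset\vnc$ (see Cook and Nguyen~\cite{cn}), whose induction is restricted to predicates from the class. A proof in
such a theory bounds the complexity of the concepts that a theorem depends on. It also translates to short propositional
proofs: Frege proofs for $\vnc$, and constant-depth proofs with threshold connectives for $\vtc$.

Expander graphs entered this subject by way of the monotone sequent calculus. Atserias, Galesi, and Pudl\'ak~\cite{agp}
showed that this calculus polynomially simulates the full one on monotone sequents, provided that the basic properties
of some monotone formulas for threshold functions have short proofs. Je\v r\'abek~\cite{ej:sort} obtained such formulas
by formalizing the sorting network of Ajtai, Koml\'os, and Szemer\'edi~\cite{aks} (AKS), under the assumption that
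expanders provably exist. Buss, Kabanets, Kolokolova, and Kouck\'y~\cite{bkkk} removed the assumption. They gave a
combinatorial analysis of an iterative construction in the style of \cite{rvw,ass}, and formalized it in $\vnc$.

We take up two of the questions with which \cite{bkkk} concludes. The first is whether expanders can be obtained in a
theory weaker than $\vnc$, such as $\vtc$. The iterative construction has logarithmically many levels, and it is not
clear how $\vtc$ could carry out its analysis.

The second question, raised earlier in~\cite{ej:sort}, concerns uniformity. In order to evaluate a circuit of
logarithmic depth in~$\nc$, we want to find, in alternating logarithmic time, the gate at the end of a given path. This
is the $\ue$-uniformity of Ruzzo~\cite{ruzzo}. A path through the AKS network visits logarithmically many expanders of
different sizes, and the obvious way of following it is sequential. For this reason, \cite{ej:sort} works in an
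extension $\mathsf{VNC}^1_*$ of $\vnc$, designed in~\cite{ej:nc1} for slightly nonuniform circuits, and it asks whether
the network can be made $\ue$-uniform. The question matters outside logic too, since the AKS network is the standard
source of explicit polynomial-size monotone formulas for majority. (Those of Valiant~\cite{val} are probabilistic.)

We answer both questions affirmatively. We show that $\vtc$ proves a spectral gap for the graphs of
Margulis~\cite{marg} and Gabber and Galil~\cite{gg}, and hence the existence of constant-degree expanders of every size.
We then construct a sorting network of depth $O(\log n)$ whose paths can be followed in time $O(\log n)$ with a constant
number of alternations. The theory $\vtc$ proves that computations of the network on permutations end up sorted, and
$\vnc$ proves that the network can be evaluated on every input and sorts it.

Our method for the first result comes from Je\v r\'abek's treatment of elementary analytic functions~\cite{ej:exp}. He
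passes from a model of $\vtc$ to the completion of its field of rationals, where $\exp$ exists as an actual function
satisfying its identities exactly. The completion is not definable in the model, so any step that needs induction is made
on $\tc$ approximations and transferred by a limit. We use this device to define sums of a nonstandard number of
elements of the completion. Together with his $\exp$, this gives an exact discrete Fourier transform. We can then run the
argument of Jimbo and Maruoka~\cite{jm}, in the simplified form due to Boppana that is presented in \cite[\S8]{hlw}.
The resulting inequality is classical; what is new is its provability. Spectral reasoning in $\vtc$ was used before by
M\"uller and Tzameret~\cite{mt}, in a setting where approximate eigenvectors are supplied as witnesses.

The second result exploits the fact that the edges of these graphs are given by affine maps. Gutfreund and
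Viola~\cite{gv} observed that a walk in one such graph can be followed in very small space by Chinese remaindering. Our
contribution is to arrange the whole network, including the traffic between different expanders, so that each step of a
path multiplies a vector by a matrix from a fixed finite set. The matrices along a path take only $O(\log n)$ bits to
write down, so they can be guessed and then checked in parallel. The overall scheme of the network is that
of~\cite{aks}, and its analysis follows Paterson~\cite{pat} and Seiferas~\cite{seif}. We give the analysis in full, as
the details of the construction differ.

Section~\ref{sec:prelim} collects the facts that we use. Section~\ref{sec:exp} treats expanders, and
Section~\ref{sec:sort} the sorting network; each opens with its main theorem and ends with the proof of it. We derive
the consequences for $\vnc$ and for monotone formulas in Section~\ref{sec:mon}, and mention some remaining problems in
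Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{cn} for the two-sorted theories $\vtc$ and $\vnc$. Their objects are unary numbers and finite sets of
such; the latter code binary numbers, sequences, and graphs. We identify $\vtc$ with its conservative extension by
symbols for $\tc$ functions. A \emph{$\tc$ formula} is a formula of this language whose only quantifiers are bounded
quantifiers over unary numbers. The theory proves induction and comprehension for $\tc$ formulas. It can count elements
of sets, and it can form sums and products of coded sequences of rationals, with the usual
properties~\cite{cn,ej:imul}.

The theory $\vnc$ includes $\vtc$. In addition, it proves that a complete binary tree of $\land$ and $\lor$ gates can be
evaluated on any assignment to its leaves, and that this can be done simultaneously for a coded sequence of such trees
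\cite[\S IX.5]{cn}.

Given $\sM\vDash\vtc$, we follow the notation of~\cite{ej:exp}. Thus, $\ML$ is the set of unary numbers, $\MZ$ is the
ring of binary integers, and $\MQ$ is its fraction field. The completion $\MR$ of the ordered field $\MQ$ is
real-closed, and $\MC=\MR(i)$. Every Cauchy net in $\MQ(i)$ has a limit in~$\MC$, and every positive element of $\MR$
exceeds $2^{-t}$ for some $t\in\ML$. The triangle inequality holds for coded sums in $\MQ(i)$, in the form that
$\abs{z_j}\le r_j\in\MQ$ for all $j$ implies $\abs{\sum_jz_j}\le\sum_jr_j$ \cite[Lemma~2.1]{ej:exp}. We only need the
exponential on the imaginary axis.

\begin{Fact}[{\cite[Thm.~3.1 and \S3.6]{ej:exp}}]\label{fact:exp}
There are a constant $\pi\in\MR$, $3<\pi<4$, and a function $\exp$ such that:
\begin{enumerate}
\item The map $\theta\mapsto\exp i\theta$ is a homomorphism from $\p{\MR,+}$ to the unit circle of~$\MC$. Its kernel is
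$2\pi\MZ$, and $\exp(i\pi/2)=i$.
\item The function $\cos\theta=\re\exp i\theta$ is decreasing on $[0,\pi]$.
\item If $\abs\theta\le1$, then $\abs{\exp i\theta-1}\le2\abs\theta$.
\item Given $t\in\ML$ and $q\in\MQ$, $\tc$ functions compute elements of $\MQ$ and $\MQ(i)$ within distance $2^{-t}$
of $\pi$ and $\exp iq$, respectively.
\end{enumerate}
\end{Fact}

We will also use two results of complexity theory.

\begin{Fact}\label{fact:log}\
\begin{enumerate}
\item \textup{(Chiu, Davida, and Litow~\cite{cdl}; see also~\cite{hab})} Given the residues of a number modulo the
first $k$ primes, whose product exceeds it, we can compute its binary expansion in space $O(\log k)$.
\item \textup{(Nepomnja\v s\v ci\u\i~\cite{nep})} Every language decidable in logarithmic space is decidable in linear
time by an alternating machine with a constant number of alternations.
\end{enumerate}
\end{Fact}

A \emph{comparator network} of depth $\Delta$ on the wires $0,\dots,n-1$ is a sequence of involutions
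$p_0,\dots,p_{\Delta-1}$ of the set of wires, called \emph{layers}. A \emph{computation} is an array of numbers
$a_{\tau,x}$, $\tau\le\Delta$, $x<n$, such that
\[a_{\tau+1,x}=\begin{cases}\min\{a_{\tau,x},a_{\tau,p_\tau(x)}\}&\text{if $x\le p_\tau(x)$,}\\
\max\{a_{\tau,x},a_{\tau,p_\tau(x)}\}&\text{otherwise.}\end{cases}\]
Its \emph{input} and \emph{output} are the rows $\tau=0$ and $\tau=\Delta$. The following facts are provable in $\vtc$:
a computation is determined by its input; each row is a rearrangement of the input; and applying a nondecreasing function
to all entries of a computation gives a computation.

On inputs from $\{0,1\}$, the network is a monotone circuit, in which the gate $\p{\tau,x}$, $\tau>0$, reads the gates
$\p{\tau-1,x}$ and $\p{\tau-1,p_{\tau-1}(x)}$. A binary string $w$ of length $\abs w\le\tau$ describes a path from
$\p{\tau,x}$ to a gate $\p{\tau-\abs w,\walk(\tau,x,w)}$. Here the empty string leads to $x$, and
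\begin{equation}\label{eq:walk}
\walk(\tau,x,w0)=\walk(\tau,x,w),\qquad\walk(\tau,x,w1)=p_{\tau-\abs w-1}\bigl(\walk(\tau,x,w)\bigr).
\end{equation}
A family of networks of depth $O(\log n)$ is \emph{$\ue$-uniform} if an alternating machine can decide the relation
$y=\walk(\tau,x,w)$ in time $O(\log n)$, given $w$ and the binary expansions of $n,\tau,x,y$. Since this relation also
determines the types of gates, the corresponding circuits are then $\ue$-uniform in the sense of~\cite{ruzzo}.

\section{Expanders}\label{sec:exp}

For a unary number $m\ge1$, let $V$ be the group of pairs of residues modulo~$m$. We consider the mutually transposed
linear maps
\[S_1(x,y)=(x+2y,y),\qquad S_2(x,y)=(x,y+2x).\]
Let $\mathcal G$ be the list of eight permutations of $V$ consisting of
\[v\mapsto S_1v,\qquad v\mapsto S_1v+(1,0),\qquad v\mapsto S_2v,\qquad v\mapsto S_2v+(0,1),\]
and their inverses. For coded functions $f,f'\colon V\to\MQ$, we put $\p{f,f'}=\sum_vf(v)f'(v)$ and
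$(Wf)(v)=\frac18\sum_{g\in\mathcal G}f(gv)$. The operator $W$ is symmetric and fixes constants, hence it preserves the
functions with sum~$0$. We write $\lambda=\frac{73}{80}$.

\begin{Thm}\label{thm:exp}
$\vtc$ proves the following for all unary $m,n\ge1$.
\begin{enumerate}
\item\label{it:spec} If $\sum_vf(v)=0$, then $\abs{\p{f,Wf}}\le\lambda\p{f,f}$ and $\p{Wf,Wf}\le\lambda^2\p{f,f}$.
\item\label{it:edge} For every $X\sset V$, there are at least $\frac7{10}\abs X\bigl(1-\abs X/m^2\bigr)$ pairs
$\p{v,g}\in X\times\mathcal G$ with $gv\notin X$.
\item\label{it:all} There is a $32$-regular multigraph on $n$ vertices, given by a $\tc$ function of~$n$, in which at
least $\frac7{80}\abs X$ edges leave each set $X$ of at most $n/2$ vertices.
\end{enumerate}
\end{Thm}

By the usual translation~\cite[Ch.~X]{cn}, the tautologies expressing (\ref{it:edge}) and (\ref{it:all}) therefore have
constant-depth threshold proofs of polynomial size. For the rest of the section, we work with a model
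$\sM\vDash\vtc$.

\subsection{Sums in the completion}

The Fourier coefficients of $f$ are sums of $m^2$ elements of~$\MC$. When $m$ is nonstandard, neither the field
structure of $\MC$ nor the model $\sM$ gives a meaning to such a sum, so we have to define it.

\begin{Def}
An \emph{index set} is a set $\{j:j<n\}$ with $n\in\ML$, or a product of a standard number of such sets. A family
$\p{a_j:j\in J}$ of elements of $\MC$ over an index set $J$ is \emph{approximable} if there is a $\tc$ function $\alpha$
with values in $\MQ(i)$, possibly with parameters from~$\sM$, such that $\abs{\alpha(j,t)-a_j}\le2^{-t}$ for all $j\in J$
and $t\in\ML$. A single number counts as a one-element family.
\end{Def}

\begin{Lem}\label{lem:sum}
For each approximable family $\p{a_j:j\in J}$, there is a unique number $\sum_ja_j\in\MC$ with the following property:
if $\p{b_j:j\in J}$ is a coded family in $\MQ(i)$, $\ep\in\MQ_{\ge0}$, and $\abs{a_j-b_j}\le\ep$ for all~$j$, then
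\begin{equation}\label{eq:sum}
\Bigl|\sum_ja_j-\sum_jb_j\Bigr|\le\abs J\ep.
\end{equation}
\end{Lem}
\begin{proof}
The coded sums $s_t=\sum_j\alpha(j,t)$ satisfy $\abs{s_t-s_{t'}}\le\abs J(2^{-t}+2^{-t'})$. They form a Cauchy net,
and we take its limit. If $b_j$ and $\ep$ are as stated, then $\abs{s_t-\sum_jb_j}\le\abs J(\ep+2^{-t})$, which gives
\eqref{eq:sum} as $t\to\infty$. Uniqueness follows from \eqref{eq:sum} for $b_j=\alpha(j,t)$.
\end{proof}

Coded families in $\MQ(i)$ are approximable, and for them the new sum agrees with the old one, as we may take $\ep=0$.

\begin{Lem}\label{lem:laws}
Approximable families are closed under pointwise sums, products, and conjugation, under substitution of $\tc$
functions for indices, and under summation over one of several indices. For approximable families and numbers:
\begin{enumerate}
\item $\sum_j(a_j+b_j)=\sum_ja_j+\sum_jb_j$, $\sum_jca_j=c\sum_ja_j$, and $\sum_j\ob{a_j}=\ob{\sum_ja_j}$.
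\item $\sum_{\p{j,k}}a_{j,k}=\sum_j\sum_ka_{j,k}$, and $\sum_ja_{\sigma(j)}=\sum_ja_j$ for every coded
permutation~$\sigma$.
\item If $a_j,b_j\in\MR$ and $a_j\le b_j$ for all $j$, then $\sum_ja_j\le\sum_jb_j$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\alpha$ and $\beta$ approximate $\p{a_j}$ and $\p{b_j}$. Since the values $\alpha(j,0)$ and $\beta(j,0)$ form coded
families, there is $r\in\ML$ such that $\abs{\alpha(j,0)}+\abs{\beta(j,0)}+3\le2^r$ for all~$j$. Then
$\alpha(j,t+r)\beta(j,t+r)$ approximates $a_jb_j$. If $\alpha$ approximates $\p{a_{j,k}:j\in J,k\in K}$, then
$\sum_k\alpha(j,k,t+\abs K)$ approximates $\sum_ka_{j,k}$ by~\eqref{eq:sum}. The other closure properties are immediate.

The identities in (i) and (ii) hold for coded families in $\MQ(i)$. Replace the data by their approximations with
error~$2^{-t}$. By \eqref{eq:sum} and the boundedness just noted, each side of an identity changes by at most
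$2^{r'-t}$, where $r'\in\ML$ does not depend on~$t$. Thus, the identities persist in the limit.

For (iii), we may assume $a_j=0$ by~(i). The sum of the $b_j$ is real by~(i), and $\re\beta(j,t)\ge-2^{-t}$. Hence
\eqref{eq:sum} gives $\sum_jb_j\ge-2\abs J2^{-t}$ for all $t\in\ML$.
\end{proof}

The hypothesis of (iii) need not be expressible in~$\sM$. We may thus prove an inequality for each $j$ separately by any
reasoning valid in~$\MC$, and then sum it.

\subsection{Fourier transform}

For an integer or a residue $k$, let $\abs k_m\in[0,m/2]$ denote its distance from $m\MZ$. We define
\[e(k)=\exp(2\pi ik/m),\qquad c(k)=\cos(\pi\abs k_m/m).\]
By Fact~\ref{fact:exp}, $e(k)$ depends only on $k$ modulo~$m$, $e(k+l)=e(k)e(l)$, $e(-k)=\ob{e(k)}$, and $e(k)=1$ only
for $k\equiv0$. Moreover, $0\le c(k)\le1$. The identity $1+\exp i\theta=2\cos(\theta/2)\exp(i\theta/2)$ gives
\begin{equation}\label{eq:cos}
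\abs{1+e(k)}=2c(k).
\end{equation}
Both families, indexed by $k<m$, are approximable. Indeed, if $q\in[0,2]$ is rational and
$\abs{\pi'-\pi}\le2^{-t-3}$, then $\abs{\exp i\pi q-\exp i\pi'q}\le2^{-t-1}$ by Fact~\ref{fact:exp}~(iii), and we can
apply Fact~\ref{fact:exp}~(iv).

Given a coded function $f\colon V\to\MQ$, we can now define the approximable family
\[F(\xi)=\sum_{v\in V}f(v)e(-\xi\cdot v),\qquad\xi\in V.\]

\begin{Lem}\label{lem:four}
If $P$ is a $2\times2$ integer matrix and $b\in V$, then
\[\sum_{\xi\in V}F(\xi)\ob{F(P^{\mathsf T}\xi)}e(\xi\cdot b)=m^2\sum_{v\in V}f(v)f(Pv+b).\]
In particular, $\sum_\xi\abs{F(\xi)}^2=m^2\p{f,f}$.
\end{Lem}
\begin{proof}
For $w\in V$, put $s(w)=\sum_\xi e(\xi\cdot w)$. Clearly, $s(0)=m^2$. If $w\ne0$, one of the two unit vectors $u$
satisfies $e(u\cdot w)\ne1$. The permutation $\xi\mapsto\xi+u$ gives $s(w)=e(u\cdot w)s(w)$, so $s(w)=0$. Expanding the
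left-hand side of the lemma by Lemma~\ref{lem:laws}, we obtain $\sum_{v,v'}f(v)f(v')s(Pv+b-v')$, which is the right-hand
side.
\end{proof}

\subsection{The spectral gap}

The following weights are those of \cite[\S8]{hlw}. Write $\rho(\xi)=\abs{\xi_1}_m+\abs{\xi_2}_m$. Let
$\gamma(\xi,\eta)$ be $\frac45$, $1$, or $\frac54$ according to whether $\rho(\eta)$ is larger than, equal to, or smaller
than $\rho(\xi)$. Thus, $\gamma(\xi,\eta)\gamma(\eta,\xi)=1$. Put
\[\Gamma(\xi)=c(\xi_1)\bigl(\gamma(\xi,S_2\xi)+\gamma(\xi,S_2^{-1}\xi)\bigr)
+c(\xi_2)\bigl(\gamma(\xi,S_1\xi)+\gamma(\xi,S_1^{-1}\xi)\bigr).\]

\begin{Lem}\label{lem:weight}
If $\xi\ne0$, then $\Gamma(\xi)\le\frac{73}{20}$.
\end{Lem}
\begin{proof}
Let $a=\abs{\xi_1}_m$ and $b=\abs{\xi_2}_m$. By symmetry, we may assume $a\ge b$, hence $a>0$.

If $a+b\ge m/2$, then $c(\xi_2)\le\cos(\pi/2-\pi a/m)$, which is the imaginary part of $\exp(i\pi a/m)$. It follows that
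$c(\xi_1)^2+c(\xi_2)^2\le1$, and $\Gamma(\xi)\le\frac52\sqrt2<\frac{73}{20}$.

If $a+b<m/2$, we bound both cosines by~$1$. The maps $S_2^{\pm1}$ keep $a$ and replace $b$ with the two numbers
$\abs{2a\pm b}_m$. The maps $S_1^{\pm1}$ keep $b$ and replace $a$ with $\abs{a\pm2b}_m$. We have
\[b<2a+b<m-b,\qquad b\le2a-b<m-b,\qquad a\le a+2b<m-a.\]
If $a>b>0$, all these inequalities are strict. Then three of the four maps increase~$\rho$, and
$\Gamma(\xi)\le3\cdot\frac45+\frac54=\frac{73}{20}$. If $b=0$ or $b=a$, two of the maps increase $\rho$ and the other
two preserve it, so $\Gamma(\xi)\le\frac{18}5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
(\ref{it:spec}): A permutation and its inverse contribute equally to $\p{f,Wf}$. Thus, Lemma~\ref{lem:four} gives
\[4m^2\p{f,Wf}=\sum_\xi\Bigl(F(\xi)\ob{F(S_2\xi)}\bigl(1+e(\xi_1)\bigr)+F(\xi)\ob{F(S_1\xi)}\bigl(1+e(\xi_2)\bigr)\Bigr).\]
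By \eqref{eq:cos} and the inequality $2xy\le\gamma x^2+\gamma^{-1}y^2$, the real part of the first product has absolute
value at most
\[c(\xi_1)\bigl(\gamma(\xi,S_2\xi)\abs{F(\xi)}^2+\gamma(S_2\xi,\xi)\abs{F(S_2\xi)}^2\bigr),\]
and similarly for the second. These bounds form approximable families, so we can sum them by Lemma~\ref{lem:laws}. We
reindex the terms with $F(S_2\xi)$ by $S_2^{-1}$, which preserves $\xi_1$, and those with $F(S_1\xi)$ by $S_1^{-1}$,
which preserves~$\xi_2$. Since $F(0)=0$, Lemmas \ref{lem:weight} and~\ref{lem:four} yield
\[4m^2\abs{\p{f,Wf}}\le\sum_\xi\Gamma(\xi)\abs{F(\xi)}^2\le\tfrac{73}{20}m^2\p{f,f}.\]
The two ends of this chain lie in~$\MQ$, hence the first claim holds in~$\sM$.

If $f'$ also has sum~$0$, the first claim for $f+f'$ and $f-f'$ implies
$2\p{f',Wf}\le\lambda\bigl(\p{f,f}+\p{f',f'}\bigr)$. Taking $f'=\lambda^{-1}Wf$ gives the second claim.

(\ref{it:edge}): Let $f=1_X-\abs X/m^2$. The number of pairs is $8\bigl(\p{f,f}-\p{f,Wf}\bigr)\ge\frac7{10}\p{f,f}$,
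and $\p{f,f}=\abs X\bigl(1-\abs X/m^2\bigr)$.

(\ref{it:all}): Take $m=\lceil\sqrt n\rceil$, so that $n\le m^2\le4n$. Number the elements of~$V$ consecutively, and
identify those whose numbers agree modulo~$n$. Each class has between one and four elements, so we can make the quotient
graph $32$-regular by adding loops. The preimage of $X$ has at least $\abs X$ elements, and its complement at least
$n/2$. By (\ref{it:edge}), at least $\frac7{10}\abs X\cdot\frac{n/2}{4n}=\frac7{80}\abs X$ edges leave~$X$.
\end{proof}

\section{Sorting network}\label{sec:sort}

Our goal in this section is the following.

\begin{Thm}\label{thm:sort}
There are comparator networks $\mathcal N_n$ on $n\ge2$ wires, of depth $O(\log n)$, with the following properties.
\begin{enumerate}
\item\label{it:unif} The relation $y=\walk(\tau,x,w)$ is decidable in time $O(\log n)$ with a constant number of
alternations. In particular, the networks are $\ue$-uniform.
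\item\label{it:def} With $n$ in unary, the layers and $\walk$ are given by $\tc$ functions for which $\vtc$
proves~\eqref{eq:walk}.
\item\label{it:corr} $\vtc$ proves that every computation of $\mathcal N_n$ whose input is a permutation of
$0,\dots,n-1$ has the output $0,\dots,n-1$.
\end{enumerate}
\end{Thm}

The arguments of Sections \ref{sec:block}--\ref{sec:str} take place in $\vtc$. They concern a given computation, and
every quantity in them is a $\tc$ function of this computation. We fix the constants
\[\ep=2^{-20},\qquad\delta=2^{-13},\qquad r_0=2^{19},\]
and a standard number $h$ such that $4\binom{r_0}2\lambda^h\le\ep$.

\subsection{Approximate sorting}\label{sec:block}

A \emph{block} of size $s=m^2$, where $m$ is a power of~$2$, is an interval of wires $[ks,(k+1)s)$. Split the binary
expansion of a wire into the digits in even positions and the digits in odd positions. This gives two numbers, whose
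residues $u_1,u_2\in[0,m)$ modulo~$m$ are the \emph{local coordinates} of the wire. They identify each block of size $s$
with~$V$.

Let $X$ and $Y$ be blocks of size~$s$, with $X$ preceding~$Y$. The \emph{halver} on $X,Y$ has a layer for each of the
$8^h$ words $g$ of length $h$ over~$\mathcal G$. This layer compares the wire $v$ of $X$ with the wire $gv$ of~$Y$, for
all $v\in V$. For $s=1$, the halver just sorts the two wires.

\begin{Lem}\label{lem:halver}
Assume that the halver receives $z$ zeros and $2s-z$ ones. Then the numbers of zeros that it leaves in $X$ and $Y$ form
a pair within $\ell_1$-distance $4\lambda^h\min\{z,2s-z\}$ of $\bigl(\min\{z,s\},\max\{0,z-s\}\bigr)$.
\end{Lem}
\begin{proof}
Let $P\sset V$ be the final set of ones in~$X$, and $Q\sset V$ the final set of zeros in~$Y$. Put $x=\abs P$,
$y=\abs Q$, and $\eta=\lambda^h$. Values in $X$ never increase and values in $Y$ never decrease, so two wires that have
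been compared stay in order. Thus, $\p{1_P,W^h1_Q}=0$, that is,
\[xy/s=-\bigl\langle1_P-x/s,W^h(1_Q-y/s)\bigr\rangle.\]
Theorem~\ref{thm:exp}~(\ref{it:spec}) and the Cauchy--Schwarz inequality give $xy\le\eta^2(s-x)(s-y)$.

We have $z=s-x+y$, and the distance in question is $2\min\{x,y\}$. By symmetry, we may assume $y\le x$. Then $z\le s$,
and we need to show $y\le2\eta z$. If $x\ge s/2$, then $y\le2\eta^2(s-x)\le2\eta z$. Otherwise $z>s/2$ and
$y^2\le xy\le\eta^2s^2$, hence $y\le2\eta z$ again.
\end{proof}

Let $B$ be a union of $r\le r_0$ blocks of size~$s$, numbered $1,\dots,r$ from left to right. The \emph{sorter} on $B$
goes through the pairs $1\le a<b\le r_0$ in lexicographic order. It applies the halver to the blocks $a,b$ if $b\le r$,
and it is idle for $8^h$ layers otherwise. Its depth is the standard constant $C=\binom{r_0}28^h$.

\begin{Lem}\label{lem:sorter}
Let $B=R\cup R'$, where $R$ consists of some initial blocks and $R'$ of the remaining ones. Assume that $B$ carries $Z$
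values smaller than~$q$, and $Y$ other values. After the sorter, $R'$ carries at most $\max\{0,Z-\abs R\}+\ep Z$ values
smaller than~$q$, and $R$ carries at most $\max\{0,Y-\abs{R'}\}+\ep Y$ other values.
\end{Lem}
\begin{proof}
Replace the values smaller than $q$ by~$0$, and the others by~$1$. Let $z_a$ be the number of zeros in block~$a$. We
compare the halver on $a,b$ with the ideal step
\[(z_a,z_b)\mapsto\bigl(\min\{z_a+z_b,s\},\max\{0,z_a+z_b-s\}\bigr).\]
Ideal steps do not increase $\ell_1$-distances, as the two new coordinates are nondecreasing functions of $z_a+z_b$
that add up to $z_a+z_b$. After the ideal steps for the pairs with first member~$a$, block $a$ has as many of the zeros
from the blocks $a,\dots,r$ as it can hold. Thus, the whole sequence of ideal steps leaves $\min\{Z,\abs R\}$ zeros
in~$R$.

By Lemma~\ref{lem:halver}, each halver deviates from the ideal step by at most $4\lambda^h\min\{Z,Y\}$. The final vector
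$(z_1,\dots,z_r)$ is therefore within $\ell_1$-distance $\ep\min\{Z,Y\}$ of the ideal one, which implies both bounds.
\end{proof}

\subsection{The network}\label{sec:net}

Let $D=\lceil\log_2n\rceil$ and $N=2^D$. We first define a network on $N$ wires. A \emph{node} of depth $d$,
$0\le d\le D$, is an interval $[k2^{D-d},(k+1)2^{D-d})$ with $k<2^d$. The nodes form a binary tree under inclusion. The
network will have stages $t=0,\dots,t^*$, where $t^*=9D-1$. Put
\[\omega(t,d)=2^{D+8d-t-1},\qquad
U(t,d)=\bigl\{x<N:\dist\bigl(x+\tfrac12,2^{D-d}\MZ\bigr)<\omega(t,d)\bigr\}\quad\text{for $d\ge1$,}\]
and $U(t,d)=\varnothing$ for $d\le0$. Thus, $U(t,d)$ consists of the wires close to an end of a node of depth~$d$. The
sets $U(t,d)$ grow with~$d$, and they contain all wires when $d\ge D$, as $\omega(t^*,D)=1$. For $t<t^*$, we have
\begin{equation}\label{eq:nest}
U(t,d-1)\sset U(t+1,d)\sset U(t,d+1).
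\end{equation}

\begin{Def}
A node $I$ of depth $d$ is \emph{active} at time $t$ if $d\equiv t\pmod2$. In that case, its \emph{bag} is
\[B_t(I)=I\cap U(t,d+1)\bez U(t,d-1).\]
Let $s(t,d)$ be the largest power of $4$ not exceeding $\max\{1,2^{-8}\omega(t,d)\}$.
\end{Def}

At any time, the bags partition the wires. Each bag is a union of at most three intervals.

\begin{Lem}\label{lem:bag}
Let $I$ be a node of depth $d$ active at time~$t$. Write $B=B_t(I)$, $\omega=\omega(t,d)$, and $s=s(t,d)$.
\begin{enumerate}
\item\label{it:size} $\abs B\le2^{10}\omega$, and $\abs{I\cap U(t,d-1)}\le2^{-8}\omega$.
\item\label{it:blocks} $B$ is a union of at most $r_0$ blocks of size~$s$. So are its intersections with the children
of~$I$, and with $U(t+1,d)$ if $t<t^*$.
\item\label{it:move} If $t>0$, every wire of $B$ belongs at time $t-1$ to the bag of the parent or of a child of~$I$.
\end{enumerate}
\end{Lem}
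\begin{proof}
(\ref{it:size}): If $y$ is an integer power of~$2$, the interval $(0,y)$ contains at most $y$ half-integers. For $d<D$,
the wires of $B$ are within distance $2^8\omega$ of an end or the midpoint of~$I$, which gives the first bound. For
$d=D$, we have $\abs B\le1\le\omega$. The wires of $I\cap U(t,d-1)$ are within distance $2^{-8}\omega$ of the one end
that $I$ shares with its parent, which gives the second bound.

(\ref{it:blocks}): Assume $B\ne\varnothing$. Then $2^{-8}\omega\le\abs I/2$. For $d\ge2$, this holds because $U(t,d-1)$
would otherwise contain all wires. For $d\le1$, it follows from the definition of~$\omega$, using $t\ge d$. Hence either
$s=1$, or $s$ divides each of $\abs I/2$, $2^{-8}\omega$, $\omega/2$, and $2^8\omega$. In both cases, the sets in
question are unions of blocks. Since $s\ge2^{-9}\omega$, there are at most $2^{19}$ blocks by~(\ref{it:size}).

(\ref{it:move}): By \eqref{eq:nest}, a wire $x\in B$ lies in $U(t-1,d+2)\bez U(t-1,d-2)$. If $x\in U(t-1,d)$, then
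$d\ge1$, and $x$ is in the bag of the parent. Otherwise $d<D$, and $x$ is in the bag of a child.
\end{proof}

Stage $t$ of the network applies the sorter to all bags $B_t(I)$ in parallel, using the blocks from
Lemma~\ref{lem:bag}~(\ref{it:blocks}). The total depth is $\Delta=9DC$. We obtain $\mathcal N_n$ by deleting the wires
$x\ge n$, together with all comparisons that involve them.

\subsection{Strangers}\label{sec:str}

Consider a computation of the network on $N$ wires whose input is a permutation of $0,\dots,N-1$. Each value is then
itself the number of the wire where it should end up. Let $I$ be a node of depth~$d$. For $1\le j\le d$, a value is a
\emph{$j$-stranger} of $I$ if it is not an element of the node of depth $d-j+1$ that includes~$I$. There are no
$j$-strangers for $j>d$. The invariant below is of the kind used in \cite{pat,seif}.

\begin{Lem}\label{lem:inv}
Let $I$ be a node of depth $d$ active at time $t\le t^*$, and let $j\ge1$. At the beginning of stage~$t$, the bag
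$B_t(I)$ carries at most $\delta^j\omega(t,d)$ $j$-strangers of~$I$.
\end{Lem}
\begin{proof}
We use induction on~$t$. The statement for all $I$ and all $j\le D$ is a $\tc$ formula. At time~$0$, all wires are in
the bag of the root, which has no strangers.

Assume the statement for $t<t^*$, and let $J$ be active at time $t+1$. We may assume that $J$ has a parent~$I$, of
depth~$d$. Write $B=B_t(I)$ and $\omega=\omega(t,d)$. We have to show that $B_{t+1}(J)$ carries at most
$2^7\delta^j\omega$ $j$-strangers of~$J$ after stage~$t$. By Lemma~\ref{lem:bag}~(\ref{it:move}), each of its wires
comes from the bag of a child of~$J$, or from the set
\[A=B\cap J\bez U(t+1,d).\]
A $j$-stranger of $J$ is a $(j+1)$-stranger of its children. Stage $t$ only permutes values within bags, so the children
contribute at most $2\delta^{j+1}2^{16}\omega=2^4\delta^j\omega$. It suffices to prove that $A$ carries at most
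$2^6\delta^j\omega$ $j$-strangers of~$J$ after the sorter.

\emph{Case $j\ge2$.} The values in question are the $(j-1)$-strangers of~$I$, that is, the values outside a certain
interval. Let $B$ carry $Z$ values below this interval and $Y$ values above it, so that
$Z+Y\le\delta^{j-1}\omega\le\delta\omega$. We may assume $Z+Y>0$, which implies $d\ge1$ and $\omega\ge2^{13}$. We may
also assume $\omega<\abs I$, since otherwise $I\sset U(t+1,d)$ and $A$ is empty.

The set $B\cap U(t+1,d)$ then consists of an initial segment $R_0$ and a final segment $R_1$ of~$B$, namely the wires of
$B$ among the first and the last $\omega/2$ wires of~$I$. By Lemma~\ref{lem:bag}, both are unions of blocks, and each
has at least $\omega/2-2^{-8}\omega\ge\delta\omega$ elements. Lemma~\ref{lem:sorter} shows that at most $\ep Z$ of the
small values end outside~$R_0$, and at most $\ep Y$ of the large values end outside~$R_1$. Hence $A$ carries at most
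$\ep\delta^{j-1}\omega\le2^6\delta^j\omega$ of them.

\emph{Case $j=1$.} Assume that $J$ is the left child of~$I$, the other case being symmetric. Let $J'$ be the right
child. The bag $B$ carries at most $\delta\omega$ values below~$J$, as they are $1$-strangers of~$I$. We need to
estimate the number $Y$ of values above $J$ that it carries.

Let $E$ be the number of values not belonging to $J'$ that are on the wires of $J'\bez U(t,d+1)$ at the beginning of
stage~$t$. These wires are covered by the bags of the descendants of $J'$ of depths $d+2l$, $l\ge1$. There are at most
$2^{2l-1}$ such nodes for each~$l$, and a value outside $J'$ is a $2l$-stranger of each of them. The induction
hypothesis gives
\[E\le\sum_{l=1}^D2^{2l-1}\delta^{2l}2^{16l}\omega=\frac\omega2\sum_{l=1}^D2^{-8l}\le\frac\omega{510}.\]
Exactly $\abs{J'}$ values belong to~$J'$. Of these, $\abs{J'\bez U(t,d+1)}-E$ are on wires of $J'\bez U(t,d+1)$, which
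is disjoint from~$B$. Thus, the number of values from $J'$ carried by $B$ is at most
\[\abs{J'\cap U(t,d+1)}+E\le\abs{B\cap J'}+2^{-8}\omega+E,\]
using Lemma~\ref{lem:bag}~(\ref{it:size}). The other values above $J$ are $1$-strangers of~$I$, hence
\[Y\le\abs{B\cap J'}+2^{-8}\omega+E+\delta\omega.\]
We apply Lemma~\ref{lem:sorter} with $R=B\cap J$, noting that $\ep Y\le\ep\abs B\le2^{-10}\omega$. Counting also the
values below~$J$, we find that after the sorter, the number of $1$-strangers of $J$ on $B\cap J$ is at most
\[\Bigl(2\delta+\frac1{256}+\frac1{510}+\frac1{1024}\Bigr)\omega<\frac\omega{128}=2^6\delta\omega.\qedhere\]
\end{proof}

\begin{Cor}\label{cor:sorted}
The output of the computation is $0,\dots,N-1$.
\end{Cor}
\begin{proof}
At time $t^*$, the nodes of depth $D-1$ are active. The set $U(t^*,D-2)$ is empty, and $U(t^*,D)$ contains all wires.
Thus, the bag of each such node is the whole node, which has two wires. Since $\delta\omega(t^*,D-1)<1$, it carries no
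$1$-strangers. The last stage sorts it, as $s(t^*,D-1)=1$.
\end{proof}

\subsection{Following a path}

We now return to $\mathcal N_n$, and describe its gates by coordinates in which all connections become linear.

\begin{Def}
Let $\tau\le\Delta$ and $x<n$. Let $t$ be the stage containing the layer number $\max\{\tau-1,0\}$, and let $B_t(I)$ be
the bag containing~$x$, where $I=[k2^{D-d},(k+1)2^{D-d})$. The \emph{address} of the gate $\p{\tau,x}$ is the column
vector
\[z(\tau,x)=(1,d,k,\beta,m,u_1,u_2)^{\mathsf T},\]
where $m^2=s(t,d)$, the wire $x$ lies in the block number $\beta\le r_0$ of the bag, and $u_1,u_2$ are its local
coordinates.
\end{Def}

Given $n$ and $\tau$, the address determines the wire. The endpoints of the intervals that make up a bag are obtained
from $k2^{D-d}$ by adding and subtracting a bounded number of powers of~$2$. Consequently, the conversions between wires
and addresses, as well as the layers $p_\tau$, need only elementary arithmetic and bit manipulation on numbers of
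$O(\log n)$ bits. They are computable in space $O(\log\log n)$. With $n$ in unary, they are $\tc$ functions.

\begin{Lem}\label{lem:lin}
There is a standard finite set $\mathcal H$ of $7\times7$ matrices with dyadic rational entries for which $\vtc$ proves
the following. If $0<\tau\le\Delta$, $x<n$, and $y\in\{x,p_{\tau-1}(x)\}$, then $z(\tau-1,y)=Hz(\tau,x)$ for some
$H\in\mathcal H$.
\end{Lem}
\begin{proof}
We pass from $z(\tau,x)$ to $z(\tau,y)$, and then to $z(\tau-1,y)$. It suffices to find a finite set of matrices for
each step. The first coordinate allows us to use affine maps; in particular, we can replace $\beta$ with any number up
to~$r_0$.

In the first step, we may assume $y\ne x$. The two wires are in the same bag, so $d$, $k$, and $m$ do not change. The
local coordinates $u=(u_1,u_2)$ are changed by a word of length $h$ over $\mathcal G$, or by its inverse. This is the
reduction modulo $m$ of a map $u\mapsto Pu+b$, where the integer matrix $P$ and the integer vector $b$ come from a
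finite list independent of~$m$. Hence the new coordinates are $Pu+b-mq$ for an integer vector~$q$. As $0\le u_1,u_2<m$,
the entries of $q$ are bounded by a standard constant.

In the second step, the address only changes if we move to the preceding stage. Let us mark the new coordinates with
primes. By Lemma~\ref{lem:bag}~(\ref{it:move}), $d'=d\pm1$, and $k'$ is one of $2k$, $2k+1$, $k/2$, $(k-1)/2$. The ratio
$\omega(t-1,d')/\omega(t,d)$ is $2^9$ or $2^{-7}$, hence $m'=2^lm$ for an integer $l$ with $\abs l\le5$. Finally, $u$
and $u'$ are the residues modulo $m$ and $m'$ of the same pair of numbers. The entries of $u'-u$ are therefore
multiples of $\min\{m,m'\}$, of absolute value below $\max\{m,m'\}$. Thus, $u'=u+mq$, where the entries of $q$ are
integer multiples of $2^{-5}$ of absolute value at most~$2^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Let $w=w_1\dots w_l$, where $l\le\tau$. Given a word $H_1,\dots,H_l$ over $\mathcal H$, put
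$z_j=H_j\cdots H_1z(\tau,x)$ for $j\le l$. We call the word a \emph{certificate} if each $z_j$ is the address of a gate
$\p{\tau-j,x_j}$, and for all $1\le j\le l$,
\[x_j=\begin{cases}x_{j-1}&\text{if $w_j=0$,}\\p_{\tau-j}(x_{j-1})&\text{if $w_j=1$.}\end{cases}\]
By Lemma~\ref{lem:lin} and induction on~$l$, a certificate exists. By induction on~$j$, all certificates give the same
wires~$x_j$. Thus, $y=\walk(\tau,x,w)$ holds if and only if there is a certificate with $x_l=y$.

(\ref{it:unif}): A word of length $l\le\Delta$ over $\mathcal H$ has $O(\log n)$ bits, so we can guess it. We claim
that it can be checked in space $O(\log\log n)$. Multiply all the matrices by a common denominator, which is a
constant power of~$2$. The scaled vectors $z_j$ have integer entries of $O(\log n)$ bits. We can compute them modulo any
prime of $O(\log\log n)$ bits by applying the matrices one by one, keeping seven residues. After adding a suitable power
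of $2$ to make the entries positive, Fact~\ref{fact:log}~(i) recovers their binary expansions. The remaining tests
involve only addresses and layers, and logarithmic-space functions are closed under composition. This proves the claim.
Since the input of the check has length $O(\log n)$, Fact~\ref{fact:log}~(ii) performs it in time $O(\log n)$ with a
constant number of alternations.

(\ref{it:def}): As $\Delta=O(\log n)$, words of length at most $\Delta$ over a fixed alphabet are coded by unary numbers
$n^{O(1)}$. An entry of $H_j\cdots H_1$ is a sum, over at most $7^j=n^{O(1)}$ sequences of indices, of products of $j$
rationals. This defines the matrix product by a $\tc$ function. Splitting the sum according to the last index, $\vtc$
proves that it obeys the recurrence for products. The existence of a certificate is thus expressed by a $\tc$ formula,
and the two inductions above are available in $\vtc$. We define $\walk(\tau,x,w)$ as the wire $x_l$ given by the least
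certificate. Then \eqref{eq:walk} follows, because an initial part of a certificate is a certificate.

(\ref{it:corr}): Extend the given computation by putting the constant value $x$ on each wire $n\le x<N$. This is a
computation of the network on $N$ wires, since the two values in each deleted comparison are already in order. We
conclude by Corollary~\ref{cor:sorted}.
\end{proof}

\section{Monotone formulas}\label{sec:mon}

Theorem~\ref{thm:sort}~(\ref{it:corr}) assumes that a computation is given. Uniformity allows $\vnc$ to construct one,
by unwinding the network into formulas.

\begin{Def}
For $\tau\le\Delta$ and $x<n$, let $\Phi_{\tau,x}$ be the following complete binary formula of depth~$\tau$. Its nodes
are the binary strings $w$ of length at most~$\tau$. Write $y=\walk(\tau,x,w)$. If $\abs w=\tau$, the node $w$ is
labelled with the variable number~$y$. Otherwise it is labelled with $\land$ if $y\le p_{\tau-\abs w-1}(y)$, and with
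$\lor$ if not.
\end{Def}

These formulas are monotone and have polynomial size. By Theorem~\ref{thm:sort}~(\ref{it:def}), $\vtc$ proves that they
exist.

\begin{Thm}\label{thm:vnc}
$\vnc$ proves that $\mathcal N_n$ has a computation on every sequence of $n$ numbers, and that its output is sorted. It
also proves, for $1\le k\le n$, that $\Phi_{\Delta,n-k}$ is true exactly when at least $k$ of its $n$ variables are true.
\end{Thm}
\begin{proof}
Using \eqref{eq:walk} and induction on $\abs w$, we have $\walk(\tau,x,bw)=\walk\bigl(\tau-1,\walk(\tau,x,b),w\bigr)$
for each bit~$b$. Hence the immediate subformulas of $\Phi_{\tau,x}$ are $\Phi_{\tau-1,x}$ and
$\Phi_{\tau-1,p_{\tau-1}(x)}$. The values of all the formulas $\Phi_{\tau,x}$ under a given assignment exist in $\vnc$,
and it follows that they form a computation on this assignment.

Next, let $\sigma$ be a permutation of $0,\dots,n-1$. For $1\le q\le n$, let $a^q$ be the computation whose input has
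$1$ on the wires $x$ with $\sigma(x)\ge q$, and $0$ elsewhere. By induction on~$\tau$, the bits $a^q_{\tau,x}$ are
nonincreasing in~$q$. Thus, the sums $a_{\tau,x}=\sum_qa^q_{\tau,x}$ form a computation on~$\sigma$. Its output is
sorted by Theorem~\ref{thm:sort}~(\ref{it:corr}).

An arbitrary input is the image of a permutation under a nondecreasing function: we compute the ranks of its entries by
counting, breaking ties by position. The image of the corresponding computation under this function is a computation on
the given input, with a sorted output. Finally, for an input from $\{0,1\}^n$, the sorted output has $1$ on the wire
$n-k$ if and only if there are at least $k$ ones. Since computations are unique, this is the value of
$\Phi_{\Delta,n-k}$.
\end{proof}

Say that a language is in \emph{monotone alternating logarithmic time} (cf.~\cite{gs}) if it is accepted in time
$O(\log n)$ by an alternating machine that is given $n$ in binary, and that accesses its input only at the end of a
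branch, by reading one bit and accepting if this bit is~$1$.

\begin{Cor}
Majority is in monotone alternating logarithmic time.
\end{Cor}\begin{proof}
The machine descends from the root of $\Phi_{\Delta,n-k}$, where $k=\lfloor n/2\rfloor+1$, recording its path~$w$. At
each node, it guesses whether the node is a conjunction, a disjunction, or a leaf. It then branches universally, either
to verify the guess, or to proceed to a child in the way that the guess prescribes. At a leaf, it guesses the number of
the variable, verifies it on one branch, and reads the variable on another. The descent takes constant time per level.
A branch includes at most one verification, which takes time $O(\log n)$ by Theorem~\ref{thm:sort}~(\ref{it:unif}) and
does not read the input.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have seen that the completion of a model of $\vtc$ supports enough Fourier analysis to prove the existence of
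expanders by a classical argument. The explicit form of the resulting graphs also removes the nonuniformity of the AKS
network, so that logarithmic-depth sorting can be verified in $\vnc$ itself. We made no effort to keep the constants
small.

Our procedure for following a path uses alternation in an essential way, and we do not know whether the network can meet
Ruzzo's stricter condition of $U_E$-uniformity.

\begin{Que}
Is there a sorting network of depth $O(\log n)$ in which paths can be followed in deterministic time $O(\log n)$?
\end{Que}

The spectral bound in Theorem~\ref{thm:exp} is far from optimal for its degree, and the known constructions that attain
the optimum use much more than Fourier analysis on abelian groups.

\begin{Que}
Does $\vtc$ prove that there are arbitrarily large Ramanujan graphs of some fixed degree $d\ge3$?
\end{Que}

\end{document}
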